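# An elementary proof of the Airy profile decomposition in $\dot H^s(\mathbb R)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Farah–Versieux linear profile decomposition for the Airy equation in $\dot H^s(\mathbb R)$, $0<s<1/2$, and of their two theorems on maximizers. The analytic inputs are Plancherel's theorem, the inequalities of Hölder and Young, and van der Corput's lemma. No Strichartz or Sobolev inequality, square function estimate or interpolation theorem is assumed. The proof treats both orders of the space-time variables at once and covers all admissible exponents, including the endpoints.

## 1. Results

Fix a real number $k>4$ and put $s=\frac12-\frac2k$. Let $H=\dot H^s(\mathbb R)$, real or complex, with norm $\|f\|=\||\xi|^s\hat f\|_2$, where $\hat f(\xi)=\int e^{-ix\xi}f(x)\,dx$. The Airy group $U(t)$ and the derivative $D^\gamma$ are the Fourier multipliers $e^{it\xi^3}$ and $|\xi|^\gamma$.

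Let $1\le p,q\le\infty$ satisfy
$$\frac2p+\frac1q=\frac2k,$$
so that $p\ge k$ and $q\ge k/2$. We call $(X,\gamma)$ *admissible* if, for such $p,q$,
$$X=L^p_tL^q_x,\quad\gamma=\frac1p,\qquad\text{or}\qquad X=L^p_xL^q_t,\quad\gamma=\frac2q-\frac1p .$$
For example, $(L_x^{5k/4}L_t^{5k/2},0)$ is admissible.

**Theorem 1 (profile decomposition).** *Let $(u_n)$ be bounded in $H$. After passing to a subsequence, there are $\psi^j\in H$ and $(h_n^j,x_n^j,t_n^j)\in(0,\infty)\times\mathbb R^2$, $j\ge1$, with the following properties. Define $R_n^J\in H$ by*
$$U(t)u_n(x)=\sum_{j=1}^J\frac1{(h_n^j)^{2/k}}\Big[U\Big(\frac{t-t_n^j}{(h_n^j)^3}\Big)\psi^j\Big]\Big(\frac{x-x_n^j}{h_n^j}\Big)+U(t)R_n^J(x).$$

*(i) For $i\ne j$,*
$$\frac{h_n^i}{h_n^j}+\frac{h_n^j}{h_n^i}+\frac{|x_n^i-x_n^j|}{h_n^i}+\frac{|t_n^i-t_n^j|}{(h_n^i)^3}\to\infty\qquad(n\to\infty).$$

*(ii) For every $J$,*
$$\|u_n\|^2=\sum_{j=1}^J\|\psi^j\|^2+\|R_n^J\|^2+o(1)\qquad(n\to\infty).$$

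*(iii) For every admissible $(X,\gamma)$,*
$$\lim_{J\to\infty}\limsup_{n\to\infty}\|D^\gamma U(t)R_n^J\|_X=0.$$

**Theorem 2 (maximizers).** *For every admissible $(X,\gamma)$, the supremum*
$$M=\sup_{\|f\|=1}\|D^\gamma U(t)f\|_X$$
*is finite and attained. Up to scaling and space-time translations, every maximizing sequence has a subsequence that converges in $H$.*

## 2. Earlier proofs and what is new

Farah and Versieux [FV, Theorem 1.2 and Remark 1.3] proved Theorem 1 for $X=L^p_tL^q_x$ with $k+2<p<\infty$, and for $X=L_x^{5k/4}L_t^{5k/2}$. They proved that maximizers exist in the same cases [FV, Theorems 1.4 and 1.5]. The underlying Strichartz estimates are due to Kenig, Ponce and Vega [KPV1, KPV2] and to Farah and Pastor [FP].

I know of three routes to such a decomposition.

1. **Scales first, then translations.** The proof in [FV] follows Keraani [Ke] and Fanelli–Visciglia [FaVi]. It uses Gérard's decomposition into scales and his concentration inequality [G], a refined Sobolev inequality, and complex interpolation. A decoupling argument then merges the two extractions.

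2. **Through the $L^2$ theory.** Hundertmark and Shao [HS, §2] deduce a decomposition for the $L^8_{t,x}$ estimate from Shao's harder $L^2$ decomposition [Sh]. They remark that this works for the other non-endpoint $L^p_tL^q_x$ estimates.

3. **A single extraction.** The shortest route combines a Hilbert space extraction argument ([ST], [KV], [O, Theorem 2.9]) with a refined Strichartz inequality. The analysis lies in that inequality. It is usually derived from the Strichartz estimates by interpolation, together with the Littlewood–Paley square function theorem or a refined Sobolev inequality. See [KV], and [MS, §4.1] for the Airy equation in other data spaces.

For $L^p_tL^q_x$ with finite exponents, Frank and Sabin [FS, appendix on the subcritical case] proved precompactness of maximizing sequences up to symmetries. Their method is Lieb's missing mass argument [L], with almost everywhere convergence and a mixed-norm Brézis–Lieb lemma.

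We keep the extraction argument of route 3, which is standard and is written out in §5. The contributions are these.

- **One pointwise inequality, (8) below, replaces the harmonic analysis.** It leads directly from a non-sharp estimate at a single frequency to the refined inequality in every admissible space. It uses a supremum over frequencies where route 3 uses a square function, and this supremum is controlled by the triangle inequality. The Strichartz estimates in $H$ come out as a by-product.
- **The same frequency bounds give the maximizers.** Neither a local smoothing argument for almost everywhere convergence nor a Brézis–Lieb lemma is needed.
- **The range is larger than in [FV].** We obtain $k\le p\le\infty$ in both orders of the variables, with no extra argument. This includes the maximal function norm $\|D^{-1/k}U(t)f\|_{L^k_xL^\infty_t}$. (For $L^\infty_tL^{k/2}_x$, Theorem 2 concerns Sobolev's inequality, whose maximizers are classical [L].)

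The device behind (8), splitting a sum at a scale that depends on the point, is due to Hedberg [He]. Its dyadic form is known as Oru's lemma [BM].

## 3. Decay and symmetries

We use van der Corput's lemma [St, Ch. VIII, §1.2] in the following form. Let $\Phi$ be real and smooth on a compact interval $I$. Suppose that $|\Phi^{(m)}|\ge\rho>0$ on $I$, where either $m=2$, or $m=1$ and $\Phi'$ is monotone. Then
$$\Big|\int_I e^{i\Phi}a\Big|\le C\rho^{-1/m}\big(\|a\|_\infty+\|a'\|_1\big).$$

For smooth $a$ supported in $\{1/L\le|\xi|\le L\}$, put $K_a(x,t)=\int e^{i(x\xi+t\xi^3)}a(\xi)\,d\xi$. Then
$$|K_a(x,t)|\le C_L\|a\|_{C^1}(1+|x|+|t|)^{-1/2}.\tag{1}$$
This is trivial if $|x|+|t|\le1$. Otherwise apply the lemma to $\Phi=x\xi+t\xi^3$ on the two intervals $\pm[1/L,L]$. If $|x|\ge6L^2|t|$, use $|\Phi'|\ge|x|/2$. If not, use $|\Phi''|\ge6|t|/L$.

For $g=(h,x_0,t_0)\in G:=(0,\infty)\times\mathbb R^2$, define a unitary operator on $H$ by
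$$\widehat{gf}(\xi)=h^{1-2/k}e^{-i(x_0\xi+t_0\xi^3)}\hat f(h\xi).$$
Equivalently,
$$U(t)gf(x)=h^{-2/k}\Big[U\Big(\frac{t-t_0}{h^3}\Big)f\Big]\Big(\frac{x-x_0}h\Big).\tag{2}$$
These operators form a group, in which
$$(h,x_0,t_0)^{-1}(h',x_0',t_0')=\Big(\frac{h'}h,\frac{x_0'-x_0}h,\frac{t_0'-t_0}{h^3}\Big).$$

Put $|g|=h+h^{-1}+|x_0|+|t_0|$. Call two sequences $(g_n)$, $(g_n')$ *orthogonal* if $|g_n^{-1}g_n'|\to\infty$. This is exactly condition (i). It says that $g_n^{-1}g_n'$ leaves every compact subset of $G$. Since inversion is continuous, the relation is symmetric.

The set $\mathcal D=\{f\in H:\hat f\in C_c^\infty(\mathbb R\setminus\{0\})\}$ is dense in $H$.

**Lemma 3.** *Let $f\in H$. If $g_n\to g$ in $G$, then $g_nf\to gf$. If $|g_n|\to\infty$, then $g_nf\rightharpoonup0$.*

*Proof.* By density we may take $f\in\mathcal D$. The first claim is then dominated convergence. For $v\in\mathcal D$ we have
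$$\langle gf,v\rangle=K_{a_h}(-x_0,-t_0),\qquad a_h(\xi)=h^{1-2/k}|\xi|^{2s}\hat f(h\xi)\overline{\hat v(\xi)}.$$
Since $a_h=0$ for $h$ outside a compact subset of $(0,\infty)$, (1) gives $|\langle gf,v\rangle|\le C_{f,v}|g|^{-1/2}$. ∎

## 4. The refined inequality

Fix an admissible $(X,\gamma)$ and any $\kappa\in(4,k)$. Put
$$Tf=D^\gamma U(t)f,\qquad \sigma=\gamma+\frac2k,\qquad\theta=\frac\kappa k\in(0,1).$$
Thus $\sigma=\frac3p+\frac1q$ if $X=L^p_tL^q_x$, and $\sigma=\frac1p+\frac3q$ if $X=L^p_xL^q_t$. In both cases $\sigma>0$ and $\|F(Nx,N^3t)\|_X=N^{-\sigma}\|F\|_X$. Hence $\|Tgf\|_X=\|Tf\|_X$ by (2). Also, $\sigma>0$ makes $|\xi|^\gamma\hat f$ integrable near $0$, so $Tf$ is a well-defined distribution for every $f\in H$.

Let $Y$ be the space obtained from $X$ by replacing $(p,q)$ with $(\theta p,\theta q)$. Both exponents of $Y$ are at least $\kappa/2>2$, and
$$\big\||F|^\theta\big\|_X=\|F\|_Y^\theta.\tag{3}$$
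If both exponents of a mixed Lebesgue space $Z$ are at least $r$, then
$$\Big\|\sup_j|F_j|\Big\|_Z^r\le\sum_j\|F_j\|_Z^r.\tag{4}$$
Indeed, $\sup_j|F_j|^r\le\sum_j|F_j|^r$, and the triangle inequality holds in the space whose exponents are those of $Z$ divided by $r$.

### One frequency

The next lemma is the usual $TT^*$ argument. Because $\kappa>4$, Young's inequality is enough.

**Lemma 4.** *Let $a\in C_c^\infty(\mathbb R\setminus\{0\})$ and $Ew(x,t)=\int e^{i(x\xi+t\xi^3)}a(\xi)w(\xi)\,d\xi$. Then $\|Ew\|_Y\lesssim\|w\|_2$.*

*Proof.* Let $y$ be the outer and $z$ the inner variable of $Y$, so $\{y,z\}=\{x,t\}$. Plancherel's theorem gives $\|Ew\|_{L^\infty_yL^2_z}\lesssim\|w\|_2$; if $z=t$, first substitute $\eta=\xi^3$. Cauchy–Schwarz gives $\|Ew\|_\infty\lesssim\|w\|_2$. Hence
$$\|Ew\|_{L^\infty_yL^{\kappa/2}_z}\lesssim\|w\|_2.$$

Next let $F$ be bounded with compact support, and put $b(y)=\int|F|\,dz$. Since $(1+|y|)^{-1/2}\in L^{\kappa/2}(\mathbb R)$, (1) and Young's inequality give
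$$\|E^*F\|_2^2=\iint(K_{|a|^2}*F)\,\overline F\lesssim\iint\frac{b(y)\,b(y')}{(1+|y-y'|)^{1/2}}\,dy\,dy'\lesssim\|b\|_{\kappa'}^2,$$
where $1/\kappa+1/\kappa'=1$. By duality, $\|Ew\|_{L^\kappa_yL^\infty_z}\lesssim\|w\|_2$.

Finally, with $\mu=k/p\in[0,1]$ we have $\frac1{\theta p}=\frac\mu\kappa$ and $\frac1{\theta q}=\frac{2(1-\mu)}\kappa$. By Hölder's inequality,
$$\|Ew\|_Y\le\|Ew\|_{L^\kappa_yL^\infty_z}^{\mu}\|Ew\|_{L^\infty_yL_z^{\kappa/2}}^{1-\mu}\lesssim\|w\|_2.\qquad∎$$

### Summing the frequencies

Let $N$ range over $2^{\mathbb Z}$. Fix a real even $\chi\in C_c^\infty(\mathbb R\setminus\{0\})$ with $\sum_N\chi(\xi/N)^2=1$ for $\xi\neq0$. Let $P_N$ be the multiplier $\chi(\xi/N)$, and put $T_N=TP_N^2$. Then $\sum_N\|P_Nf\|^2=\|f\|^2$, and $\sum_NT_Nf=Tf$ as distributions.

The functional $f\mapsto(P_1f)(0)$ is bounded on $H$, so it equals $\langle f,\varphi\rangle$ for some $\varphi\in H$. Define
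$$\|f\|_*=\sup_{g\in G}|\langle f,g\varphi\rangle|\le\|\varphi\|\,\|f\|.$$
This quantity is $G$-invariant and does not depend on $X$, $\gamma$ or $\kappa$.

**Proposition 5.** *For all $f\in H$,*
$$\|Tf\|_X\lesssim\|f\|_*^{1-\theta}\|f\|^\theta.\tag{5}$$

*Proof.* Each frequency satisfies two bounds:
$$\|T_Nf\|_\infty\lesssim N^\sigma\|f\|_*,\qquad\|T_Nf\|_Y\lesssim N^{\sigma-\sigma/\theta}\|P_Nf\|.\tag{6}$$
To see this, write $f=g\tilde f$ with $g=(1/N,0,0)$. Then $P_Nf=gP_1\tilde f$ and $T_Nf(x,t)=N^\sigma T_1\tilde f(Nx,N^3t)$. So it suffices to treat $N=1$.

For the first bound, $U(t)P_1f(x)=\langle f,(1,x,t)\varphi\rangle$ has modulus at most $\|f\|_*$. The function $T_1f$ is obtained from it by applying $D^\gamma P_1$, which is convolution in $x$ with a Schwartz function. The second bound is Lemma 4 with $a=(2\pi)^{-1}|\xi|^{\gamma-s}\chi$ and $w=|\xi|^s\chi\hat f$.

Now set
$$S(x,t)=\sup_NN^{\sigma/\theta-\sigma}|T_Nf(x,t)|.$$
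By (4) with $r=2$, and by (6),
$$\|S\|_Y^2\lesssim\sum_N\|P_Nf\|^2=\|f\|^2.\tag{7}$$

Let $\lambda>0$. Use the first bound in (6) for $N\le\lambda$ and the definition of $S$ for $N>\lambda$. Summing two geometric series gives
$$\sum_N|T_Nf(x,t)|\lesssim\lambda^\sigma\|f\|_*+\lambda^{\sigma-\sigma/\theta}S(x,t).$$
At each point choose $\lambda^{\sigma/\theta}=S(x,t)/\|f\|_*$, or let $\lambda\to0$ or $\infty$ if one of these two quantities vanishes. We obtain
$$\boxed{\ \sum_N|T_Nf(x,t)|\lesssim\|f\|_*^{1-\theta}\,S(x,t)^\theta.\ }\tag{8}$$
By (3) and (7), the right side has $X$-norm $\lesssim\|f\|_*^{1-\theta}\|f\|^\theta$. In particular $\sum_NT_Nf$ converges absolutely in $L^1_{\rm loc}$. Hence $|Tf|\le\sum_N|T_Nf|$ almost everywhere, and (5) follows. ∎

## 5. Proof of Theorem 1

We construct $g_n^j=(h_n^j,x_n^j,t_n^j)$ and $\psi^j$ by induction, passing to a subsequence at each step. By (2), the remainder is
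$$R_n^J=u_n-\sum_{j\le J}g_n^j\psi^j .$$
The induction hypothesis, which is empty for $J=0$, is that the sequences $(g_n^1),\dots,(g_n^J)$ are pairwise orthogonal and that
$$(g_n^j)^{-1}R_n^J\rightharpoonup0\qquad(1\le j\le J).\tag{9}$$

**The next parameters.** Pass to a subsequence along which $\|R_n^J\|_*$ has a limit $\varepsilon_J$. We claim that some sequence $(g_n)$ is orthogonal to each of $(g_n^1),\dots,(g_n^J)$ and satisfies
$$|\langle R_n^J,g_n\varphi\rangle|\to\varepsilon_J.\tag{10}$$

If $\varepsilon_J=0$, every sequence satisfies (10). Take $g_n=(1,x_n,0)$ with $x_n$ so large that $|(g_n^j)^{-1}g_n|\ge n$ for all $j\le J$.

If $\varepsilon_J>0$, take any sequence satisfying (10); one exists by the definition of $\|\cdot\|_*$. Suppose it is not orthogonal to $(g_n^j)$ for some $j\le J$. Then $(g_n^j)^{-1}g_n$ converges in $G$ along a subsequence. On that subsequence, (9) and Lemma 3 give
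$$\langle R_n^J,g_n\varphi\rangle=\big\langle(g_n^j)^{-1}R_n^J,\ (g_n^j)^{-1}g_n\varphi\big\rangle\to0,$$
contradicting (10). This proves the claim.

**The next profile.** Put $g_n^{J+1}=g_n$, and pass to a subsequence along which $g_n^{-1}R_n^J$ has a weak limit $\psi^{J+1}$. Then $R_n^{J+1}=R_n^J-g_n\psi^{J+1}$ satisfies (9) with $J+1$ in place of $J$. For $j=J+1$ this is the definition of $\psi^{J+1}$. For $j\le J$ it follows from the induction hypothesis, orthogonality and Lemma 3. The weak convergence also gives
$$\|R_n^J\|^2=\|\psi^{J+1}\|^2+\|R_n^{J+1}\|^2+o(1),\qquad\varepsilon_J=|\langle\psi^{J+1},\varphi\rangle|.\tag{11}$$

**Conclusion.** Take a diagonal subsequence. For each $j$, define $g_n^j$ arbitrarily at the finitely many indices where it is not yet defined. Property (i) holds by construction, and (ii) follows by summing (11).

Let $A=\sup_n\|u_n\|$. By (ii), $\sum_j\|\psi^j\|^2\le A^2$ and $\limsup_n\|R_n^J\|\le A$. Hence $\varepsilon_J\le\|\varphi\|\,\|\psi^{J+1}\|\to0$. The construction did not involve $(X,\gamma)$. So for every admissible pair, Proposition 5 gives
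$$\limsup_{n\to\infty}\|TR_n^J\|_X\lesssim\varepsilon_J^{1-\theta}A^\theta\to0\qquad(J\to\infty).$$
This is (iii). ∎

## 6. Proof of Theorem 2

**Lemma 6.** *If $\psi\in H$ and $r_n\rightharpoonup0$ in $H$, then $\big\|\min(|T\psi|,|Tr_n|)\big\|_X\to0$.*

*Proof.* By (5), $T:H\to X$ is bounded. Since the minimum is 1-Lipschitz in each argument, we may assume $\psi\in\mathcal D$. Then $F=|T\psi|$ belongs to $Y$ by (6). By (1), it is bounded and tends to $0$ at infinity. We have
$$\min(F,|Tr_n|)\le\sum_Nm_{n,N},\qquad m_{n,N}:=\min(F,|T_Nr_n|).$$
By (3),
$$\|m_{n,N}\|_X\le\|m_{n,N}\|_\infty^{1-\theta}\,\|m_{n,N}\|_Y^\theta.\tag{12}$$
Bound $m_{n,N}$ by $F$ in one factor and by $|T_Nr_n|$ in the other. The sequence $(r_n)$ is bounded, so by (6) the two choices give
$$\|m_{n,N}\|_X\lesssim\min(N,N^{-1})^{\sigma(1-\theta)}$$
uniformly in $n$. This is summable over dyadic $N$. It therefore suffices to show that $\|m_{n,N}\|_X\to0$ for each fixed $N$.

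Each value $T_Nr_n(x,t)$ is a bounded linear functional of $r_n$, so it tends to $0$. By Cauchy–Schwarz in $\xi$, the gradients $\nabla_{x,t}T_Nr_n$ are uniformly bounded. Thus $T_Nr_n\to0$ locally uniformly. Since $F$ vanishes at infinity, $\|m_{n,N}\|_\infty\to0$. Now apply (12) with $\|m_{n,N}\|_Y\le\|F\|_Y$. ∎

*Proof of Theorem 2.* Clearly $M>0$, and $M<\infty$ by (5). Let $\|f_n\|=1$ and $\|Tf_n\|_X\to M$. By (5), $\liminf_n\|f_n\|_*>0$. After replacing $f_n$ by $g_n^{-1}f_n$ for suitable $g_n\in G$, we have $\liminf_n|\langle f_n,\varphi\rangle|>0$. So along a subsequence, $f_n\rightharpoonup\psi\ne0$.

Put $r_n=f_n-\psi$ and $\beta=\|\psi\|^2\in(0,1]$. Then $\|r_n\|^2\to1-\beta$. Pointwise,
$$|Tf_n|\le\max(|T\psi|,|Tr_n|)+\min(|T\psi|,|Tr_n|).$$
Apply (4) with $Z=X$ and $r=k/2$ to the maximum, and Lemma 6 to the minimum:
$$M^{k/2}\le\|T\psi\|_X^{k/2}+\limsup_n\|Tr_n\|_X^{k/2}\le M^{k/2}\big(\beta^{k/4}+(1-\beta)^{k/4}\big).$$
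Since $k/4>1$ and $\beta>0$, this forces $\beta=1$. Hence $f_n\to\psi$ in $H$, and $\|T\psi\|_X=M$. ∎

## References

[BM] H. Brezis, P. Mironescu, *Gagliardo–Nirenberg, composition and products in fractional Sobolev spaces*, J. Evol. Equ. 1 (2001), 387–404.

[FaVi] L. Fanelli, N. Visciglia, *The lack of compactness in the Sobolev–Strichartz inequalities*, arXiv:1110.6602.

[FP] L. G. Farah, A. Pastor, *On well-posedness and wave operator for the gKdV equation*, Bull. Sci. Math. 137 (2013).

[FS] R. L. Frank, J. Sabin, *Extremizers for the Airy–Strichartz inequality*, Math. Ann. (2018); arXiv:1712.04156.

[FV] L. G. Farah, H. Versieux, *On the lack of compactness and existence of maximizers for some Airy–Strichartz inequalities*, arXiv:1611.04515.

[G] P. Gérard, *Description du défaut de compacité de l'injection de Sobolev*, ESAIM Control Optim. Calc. Var. 3 (1998), 213–233.

[He] L. I. Hedberg, *On certain convolution inequalities*, Proc. Amer. Math. Soc. 36 (1972), 505–510.

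[HS] D. Hundertmark, S. Shao, *Analyticity of extremisers to the Airy Strichartz inequality*, arXiv:1101.0012.

[Ke] S. Keraani, *On the defect of compactness for the Strichartz estimates of the Schrödinger equations*, J. Differential Equations 175 (2001), 353–392.

[KPV1] C. E. Kenig, G. Ponce, L. Vega, *Oscillatory integrals and regularity of dispersive equations*, Indiana Univ. Math. J. 40 (1991), 33–69.

[KPV2] C. E. Kenig, G. Ponce, L. Vega, *Well-posedness and scattering results for the generalized Korteweg–de Vries equation via the contraction principle*, Comm. Pure Appl. Math. 46 (1993), 527–620.

[KV] R. Killip, M. Visan, *Nonlinear Schrödinger equations at critical regularity*, in *Evolution Equations*, Clay Math. Proc. 17, Amer. Math. Soc., 2013.

[L] E. H. Lieb, *Sharp constants in the Hardy–Littlewood–Sobolev and related inequalities*, Ann. of Math. 118 (1983), 349–374.

[MS] S. Masaki, J. Segata, *Refinement of Strichartz estimate for Airy equation in non-diagonal case and its application*, arXiv:1703.04892.

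[O] M. Okumura, *Profile decomposition in Sobolev spaces and decomposition of integral functionals I: inhomogeneous case*, arXiv:2109.08176.

[Sh] S. Shao, *The linear profile decomposition for the Airy equation and the existence of maximizers for the Airy Strichartz inequality*, arXiv:0809.0157.

[ST] I. Schindler, K. Tintarev, *An abstract version of the concentration compactness principle*, Rev. Mat. Complut. 15 (2002), 417–436.

[St] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.
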